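\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsthm}
\def\newspan{\operatorname{span}}
\def\clsp{\overline{\operatorname{span}}}
\def\N{\mathbb{N}}
\def\TT{\mathcal{T}}
\def\OO{\mathcal{O}}
\def\KK{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Graph algebras and Exel's crossed product]{An elementary realisation of graph algebras as Exel crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brownlowe, Raeburn and Vittadello proved that the $C^*$-algebra of a locally finite graph without sources is the Exel crossed product for the shift on its infinite paths. We give a short proof which works directly from the definitions of the two algebras. It needs no Hilbert bimodules, no gauge action and no uniqueness theorem.
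\end{abstract}
\maketitle

\section{Introduction}

The algebras of Cuntz and Krieger \cite{ck} have always been closely tied to one-sided Markov shifts. Exel made the tie precise by introducing a crossed product $A\rtimes_{\alpha,L}\N$ of a unital $C^*$-algebra by an endomorphism $\alpha$ and a transfer operator $L$, and showing that Markov shifts give rise to Cuntz-Krieger algebras \cite[Theorem~6.2]{e}. Brownlowe, Raeburn and Vittadello then removed the need for an identity in $A$, and proved that
\[
C^*(E)\cong C_0(E^\infty)\rtimes_{\alpha,L}\N
\]
for every locally finite graph $E$ with no sources \cite[Theorem~5.1]{brv}.

Their proof has several layers. They first identify the crossed product with a relative Cuntz-Pimsner algebra, extending a result of \cite{br} by a spatial argument. From this they deduce that the coefficient algebra embeds, and they then apply the gauge-invariant uniqueness theorem for graph algebras. The later generalisations also rest on substantial theory. Brownlowe \cite{b} treats higher-rank graphs using product systems and a gauge-invariant uniqueness theorem. Kwa\'sniewski \cite{kw} treats arbitrary graphs using crossed products by completely positive maps, which he analyses as relative Cuntz-Pimsner algebras, and a description of the spectrum of the diagonal in $C^*(E)$.

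Our aim is to prove \cite[Theorem~5.1]{brv} with none of this apparatus. One redundancy for each edge gives the Cuntz-Krieger relations in the crossed product, and hence a homomorphism from $C^*(E)$ onto it. We show that this homomorphism is injective by writing down a left inverse. For that we have to kill all the other redundancies, but we do not have to know what they are: each of them produces an element $x$ of $C^*(E)$ with $xs_e=0$ for every edge $e$, and the Cuntz-Krieger relation forces $x=0$. No map has to be known in advance to be faithful, and no projection to be nonzero.

The ingredients have precedents. The plan of playing two universal properties against each other, and disposing of redundancies by cancellation, is due to Exel in the unital case \cite[Theorems~4.7 and~6.2]{e}, and his work is the closest to ours; Carlsen and Silvestrov \cite{cs} also verify a universal property for finite matrices. Weighted sums of the partial isometries $s_e$ are used to implement transfer operators in \cite[\S6]{e} and, for infinite graphs, in \cite[\S5]{kw}. The principle that a representation $(\pi,V)$ on $H$ is covariant when $\pi(A)VH$ spans a dense subspace appears in \cite[Proposition~2.12]{bkl}. What we add is the observation that these elementary devices suffice for the full non-unital theorem, with both relations of the crossed product following from the single formula \eqref{key} below.

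\smallskip

Section~\ref{system} contains the definitions, and the entire proof is in Section~\ref{main}. In Section~\ref{CP}, which the proof does not use, we show that the same argument recovers the Cuntz-Pimsner description of the crossed product. We finish with some comments on the hypotheses.

\subsection{Background and notation}

Throughout, $E=(E^0,E^1,r,s)$ is a directed graph which is \emph{locally finite} and has \emph{no sources}: for each vertex $v$, the sets $r^{-1}(v)$ and $s^{-1}(v)$ are finite, and the first is nonempty. The second may be empty. As in \cite{r}, a path $\mu=\mu_1\cdots\mu_n$ has $s(\mu_i)=r(\mu_{i+1})$, and $E^n$ is the set of paths of length $n$. Vertices count as paths of length $0$. Every path of positive length can be written as $e\nu$ for an edge $e$ and a path $\nu$ with $r(\nu)=s(e)$, and the notation $e\nu$ always has this meaning.

A \emph{Cuntz-Krieger $E$-family} consists of mutually orthogonal projections $p_v$ and partial isometries $s_e$ such that
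\[
s_e^*s_e=p_{s(e)}\quad\text{and}\quad p_v=\sum_{r(e)=v}s_es_e^*.
\]
From now on $\{s_e,p_v\}$ is the universal family, which generates $C^*(E)$, and $\pi_{S,P}$ is the homomorphism carrying it to another family $\{S_e,P_v\}$. We put $s_\mu=s_{\mu_1}\cdots s_{\mu_n}$ and $s_v=p_v$, and similarly for other families. Projections whose sum is a projection are mutually orthogonal, so the relations give
\begin{equation}\label{orth}
s_e=p_{r(e)}s_ep_{s(e)}\quad\text{and}\quad s_\mu^*s_\nu=\delta_{\mu,\nu}\,p_{s(\mu)}\ \text{ for $\mu,\nu\in E^n$.}
\end{equation}
In particular, the finite sums of distinct $p_v$ form an approximate identity for $C^*(E)$. The proof uses no other facts about graph algebras.

\section{The Exel system of a graph}\label{system}

\subsection{The shift and its transfer operator}

Let $E^\infty$ be the space of infinite paths $\xi=\xi_1\xi_2\cdots$. Its topology has a basis of compact open cylinders $Z(\mu)$, where $Z(\mu)$ consists of the infinite paths which begin with $\mu$. No cylinder is empty, because $E$ has no sources. We write
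\[
A=C_0(E^\infty),\qquad \chi_\mu=\chi_{Z(\mu)},\qquad A_n=\newspan\{\chi_\mu:\mu\in E^n\}.
\]
Since $\chi_\mu=\sum_{r(e)=s(\mu)}\chi_{\mu e}$, the $*$-algebras $A_n$ increase with $n$. Their union is dense in $A$ by the Stone-Weierstrass theorem. Hence the functions $\chi_{e\nu}$ span a dense subspace of $A$.

For an edge $e$, let $c_e=|s^{-1}(s(e))|\geq 1$. The endomorphism $\alpha$ and the transfer operator $L$ are given by
\[
\alpha(f)(\xi)=f(\xi_2\xi_3\cdots)\quad\text{and}\quad L(f)(\xi)=\sum_{s(e)=r(\xi)}c_e^{-1}f(e\xi).
\]
Thus $L(f)(\xi)$ is the mean of $f$ over the preimages of $\xi$ under the shift, and is $0$ if there are none. Evaluating at a point shows that
\begin{equation}\label{cyl}
\alpha(\chi_\nu)=\sum_{s(e)=r(\nu)}\chi_{e\nu}\quad\text{and}\quad L(\chi_{e\nu})=c_e^{-1}\chi_\nu.
\end{equation}
Both maps are contractive for the supremum norm, so \eqref{cyl} shows that they take $A$ into $A$. Since $c_eL(\chi_ef)(\xi)=f(e\xi)$ when $r(\xi)=s(e)$, we also have
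\begin{equation}\label{branch}
c_e\,\chi_e\,\alpha(L(\chi_ef))=\chi_ef\quad\text{for $f\in A$.}
\end{equation}

\subsection{The crossed product}

We use the definitions of \cite[\S\S3--4]{brv}, which extend those of \cite[\S3]{e}. Let $B$ be a $C^*$-algebra, $\pi:A\to B$ a nondegenerate homomorphism, and $V\in M(B)$. The pair $(\pi,V)$ is \emph{Toeplitz-covariant} if
\begin{equation}\label{TC}
V\pi(f)=\pi(\alpha(f))V\quad\text{and}\quad V^*\pi(f)V=\pi(L(f))\quad\text{for $f\in A$.}
\end{equation}
The Toeplitz crossed product $\TT$ carries a universal such pair $(i,S)$. This means that $\TT$ is generated by $i(A)\cup i(A)S$, and that each Toeplitz-covariant pair gives a homomorphism $\pi\times V:\TT\to B$ taking $i(f)$ to $\pi(f)$ and $i(f)S$ to $\pi(f)V$.

A \emph{redundancy} is a pair $(i(a),k)$ with $a\in A$, $k\in\clsp\, i(A)SS^*i(A)$ and
\[
(i(a)-k)\,i(f)S=0\quad\text{for all $f\in A$.}
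\]
The crossed product $A\rtimes_{\alpha,L}\N$ is $\TT/I$, where $I$ is the closed ideal generated by the differences $i(a)-k$ for redundancies with $a\in\overline{A\alpha(A)A}$. This last condition is vacuous here, because $\chi_{e\nu}=\chi_e\alpha(\chi_\nu)\chi_e$.

We put $j(f)=i(f)+I$ and $\psi(f)=i(f)S+I$; in \cite{brv} these elements are called $k_A(f)$ and $k_{M_L}(q(f))$. They depend linearly and continuously on $f$, they generate the crossed product, and by \eqref{TC} they satisfy
\begin{equation}\label{rel}
j(a)\psi(f)=\psi(af),\quad \psi(f)j(a)=\psi(f\alpha(a)),\quad \psi(f)^*\psi(g)=j(L(f^*g)).
\end{equation}

\section{Realising the graph algebra}\label{main}

The following is \cite[Theorem~5.1]{brv}.

\begin{thm}\label{mainthm}
Suppose that the directed graph $E$ is locally finite and has no sources. Then
\[
S_e:=c_e^{1/2}\psi(\chi_e)\quad\text{and}\quad P_v:=j(\chi_v)
\]
define a Cuntz-Krieger $E$-family, and $\pi_{S,P}$ is an isomorphism of $C^*(E)$ onto $C_0(E^\infty)\rtimes_{\alpha,L}\N$. Moreover, for all finite paths $\mu$ and $e\nu$,
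\begin{equation}\label{formulas}
j(\chi_\mu)=S_\mu S_\mu^*\quad\text{and}\quad \psi(\chi_{e\nu})=c_e^{-1/2}S_{e\nu}S_\nu^*.
\end{equation}
\end{thm}

The formulas \eqref{formulas} tell us what the inverse of $\pi_{S,P}$ has to be, and the next lemma builds it on $\TT$.

\begin{lemma}\label{pair}
There is a Toeplitz-covariant pair $(\pi,V)$ in $C^*(E)$ such that $\pi(\chi_\mu)=s_\mu s_\mu^*$ and
\begin{equation}\label{key}
\pi(\chi_{e\nu})V=c_e^{-1/2}s_{e\nu}s_\nu^*.
\end{equation}
\end{lemma}

\begin{proof}
The $\chi_\mu$ with $\mu\in E^n$ are nonzero orthogonal projections, and the corresponding $s_\mu s_\mu^*$ are orthogonal projections by \eqref{orth}. So $\chi_\mu\mapsto s_\mu s_\mu^*$ defines a contractive $*$-homomorphism on each $A_n$. These are consistent because $s_\mu s_\mu^*=\sum_{r(e)=s(\mu)}s_{\mu e}s_{\mu e}^*$, and hence they extend to a homomorphism $\pi:A\to C^*(E)$. It is nondegenerate because $\pi(\chi_v)=p_v$.

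For finite $F\subset E^1$, let $V_F=\sum_{e\in F}c_e^{-1/2}s_e$. Then $V_F^*V_F=\sum_{e\in F}c_e^{-1}p_{s(e)}$, in which each $p_v$ has total coefficient at most $1$, so $\|V_F\|\leq 1$. By local finiteness, the nets $V_Fp_v$ and $p_vV_F$ are eventually constant for each $v$. Since the finite sums of the $p_v$ form an approximate identity, $V_F$ converges strictly to a multiplier
\[
V=\sum_{e\in E^1}c_e^{-1/2}s_e.
\]
By \eqref{orth} we have $s_e^*V=c_e^{-1/2}p_{s(e)}$, and multiplying on the left by $s_{e\nu}s_\nu^*$ gives \eqref{key}. Now \eqref{key} and \eqref{cyl} give
\begin{gather*}
V\pi(\chi_\nu)=\sum_{s(e)=r(\nu)}c_e^{-1/2}s_{e\nu}s_\nu^*=\pi(\alpha(\chi_\nu))V,\\
V^*\pi(\chi_{e\nu})V=(\pi(\chi_{e\nu})V)^*(\pi(\chi_{e\nu})V)=c_e^{-1}s_\nu s_\nu^*=\pi(L(\chi_{e\nu})),
\end{gather*}
and \eqref{TC} follows by linearity and continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
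Fix an edge $e$, and put $k=c_e\,i(\chi_e)SS^*i(\chi_e)$. For $f\in A$, \eqref{TC} and \eqref{branch} give
\[
k\,i(f)S=c_e\,i(\chi_e)S\,i(L(\chi_ef))=i\big(c_e\chi_e\alpha(L(\chi_ef))\big)S=i(\chi_e)\,i(f)S.
\]
So $(i(\chi_e),k)$ is a redundancy, and in the crossed product we have
\begin{equation}\label{range}
S_eS_e^*=j(\chi_e).
\end{equation}

Summing \eqref{range} over $e\in r^{-1}(v)$ gives $P_v$. The $P_v$ are mutually orthogonal projections, and $S_e^*S_e=c_e\,j(L(\chi_e))=P_{s(e)}$, so $\{S_e,P_v\}$ is a Cuntz-Krieger $E$-family. Next, \eqref{rel} and \eqref{range} give
\begin{gather*}
\psi(\chi_{e\nu})=\psi(\chi_e\alpha(\chi_\nu))=c_e^{-1/2}S_e\,j(\chi_\nu),\\
j(\chi_{e\nu})=j(\chi_{e\nu})S_eS_e^*=c_e^{1/2}\psi(\chi_{e\nu})S_e^*=S_e\,j(\chi_\nu)S_e^*.
\end{gather*}
The second line proves $j(\chi_\mu)=S_\mu S_\mu^*$ by induction on the length of $\mu$, and the first line then gives the other formula in \eqref{formulas}. Since the $\chi_{e\nu}$ span a dense subspace of $A$, the range of $\pi_{S,P}$ contains $j(A)$ and $\psi(A)$. Thus $\pi_{S,P}$ is surjective.

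For injectivity, take $(\pi,V)$ from Lemma~\ref{pair}. Let $(i(a),k)$ be any redundancy, and put $x=(\pi\times V)(i(a)-k)$. By \eqref{key}, $\pi(\chi_e)V=c_e^{-1/2}s_e$. So applying $\pi\times V$ to the equation $(i(a)-k)\,i(\chi_e)S=0$ shows that $xs_e=0$ for every edge $e$. Then
\begin{equation}\label{cancel}
xp_v=\sum_{r(e)=v}xs_es_e^*=0\quad\text{for every $v\in E^0$,}
\end{equation}
and hence $x=0$. Thus $\pi\times V$ vanishes on $I$, and induces a homomorphism $A\rtimes_{\alpha,L}\N\to C^*(E)$. This homomorphism takes $S_e$ to $s_e$ and $P_v$ to $p_v$, so it is a left inverse for $\pi_{S,P}$.
\end{proof}

\section{The Cuntz-Pimsner algebra}\label{CP}

In \cite{brv} the crossed product is identified with a Cuntz-Pimsner algebra $\OO(M_L)$ before the theorem is stated. A reader who prefers to take $\OO(M_L)$ as the target does not need to import that identification, as we now explain.

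The Hilbert bimodule $M_L$ is the completion of $A$ for the inner product $\langle f,g\rangle=L(f^*g)$. With $q:A\to M_L$ the canonical map, the actions are $\phi(a)q(f)=q(af)$ and $q(f)\cdot a=q(f\alpha(a))$. A \emph{Toeplitz representation} of $M_L$ in $B$ is a bounded linear map $t:M_L\to B$ and a homomorphism $\rho:A\to B$ such that \eqref{rel} holds with $(t\circ q,\rho)$ in place of $(\psi,j)$. It induces a homomorphism $t^{(1)}:\KK(M_L)\to B$ which takes the operator $\Theta_{m,n}:z\mapsto m\cdot\langle n,z\rangle$ to $t(m)t(n)^*$ \cite{p}. The algebra $\OO(M_L)$ is generated by a Toeplitz representation $(k_{M_L},k_A)$ which is universal subject to
\begin{equation}\label{CPcov}
t^{(1)}(\phi(a))=\rho(a)\quad\text{whenever $\phi(a)\in\KK(M_L)$.}
\end{equation}

\begin{prop}
Theorem~\textup{\ref{mainthm}} remains true when $A\rtimes_{\alpha,L}\N$, $\psi$ and $j$ are replaced by $\OO(M_L)$, $k_{M_L}\circ q$ and $k_A$. Hence there is an isomorphism of $\OO(M_L)$ onto $A\rtimes_{\alpha,L}\N$ which takes $k_{M_L}(q(f))$ to $\psi(f)$ and $k_A(f)$ to $j(f)$.
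\end{prop}

\begin{proof}
Equation \eqref{branch} says that $\phi(\chi_e)=c_e\Theta_{q(\chi_e),q(\chi_e)}$, so \eqref{CPcov} gives \eqref{range}. The second paragraph of the proof of Theorem~\ref{mainthm} uses only the relations \eqref{rel} and \eqref{range} among the generators, and so it applies unchanged.

Take $(\pi,V)$ from Lemma~\ref{pair}. By \eqref{TC}, $q(f)\mapsto\pi(f)V$ extends to a contraction $t$ on $M_L$, and $(t,\pi)$ is a Toeplitz representation. We have $t^{(1)}(K)t(z)=t(Kz)$ for $K=\Theta_{m,n}$, and hence for all $K\in\KK(M_L)$. So if $\phi(a)$ is compact, $x=\pi(a)-t^{(1)}(\phi(a))$ satisfies $x\,t(M_L)=\{0\}$. Each $s_e$ lies in $t(M_L)$, so $x=0$ as in \eqref{cancel}. Thus $(t,\pi)$ satisfies \eqref{CPcov}, and the resulting homomorphism $\OO(M_L)\to C^*(E)$ is a left inverse for $\pi_{S,P}$. The last assertion follows on comparing the formulas \eqref{formulas} in the two algebras.
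\end{proof}

\section{Conclusions}

The injectivity of $j$, which is an input to the proof in \cite{brv}, is now a consequence. Indeed, the projections $p_v$ in $C^*(E)$ are all nonzero \cite[Chapter~1]{r}, so Theorem~\ref{mainthm} shows that every $j(\chi_\mu)=S_\mu S_\mu^*$ is nonzero. Thus $j$ is isometric on each $A_n$, and hence on $A$.

The particular values of the numbers $c_e$ served only to bound $L$ and the sums $V_F$. The proof therefore works for any positive numbers $c_e$ such that $\sup_v\sum_{s(e)=v}c_e^{-1}<\infty$; weighted transfer operators of this kind were studied in \cite{kw}. The hypotheses on $E$ matter more. Local finiteness makes the Exel system well defined and the sum for $V$ strictly convergent. Row-finiteness and the absence of sources provide a Cuntz-Krieger relation at every vertex, which is what \eqref{cancel} needs.

Our argument is specific to graphs. It does not replace the Cuntz-Pimsner model for general Exel systems, or the results on simplicity and ideals which are derived from that model in \cite{brv}.

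\end{document}
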